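\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage[shortlabels]{enumitem}
\setlist{font=\normalfont\upshape}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{Nprobl}{Noetherian Cuadra--Simson Problem}
\def\A{\mathcal A}
\def\G{\mathcal G}
\def\PP{\mathcal P}
\def\D{\mathbb D}
\def\ker{\operatorname{Ker}}
\def\im{\operatorname{Im}}
\def\End{\operatorname{End}}
\def\Kdim{\operatorname{Kdim}}
\def\soc{\operatorname{soc}}
\def\fg{\operatorname{fg}}
\def\rMod{\mathrm{Mod}\text{-}}
\def\ABs{\mathrm{AB}\text{-}4^\ast}

\title[Locally noetherian categories with a flat generator]
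{Locally noetherian Grothendieck categories with a flat generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E10, 18G05, 16D40, 16P60}
\keywords{Grothendieck category, locally noetherian, exact products, projective generator, trace of a projective module, Krull dimension}

\begin{document}

\begin{abstract}
We prove that a locally noetherian Grothendieck category with enough flat objects, or equivalently with exact products, has enough projectives. This settles the locally noetherian case of a problem of Cuadra and Simson, which remained open after the work of Martini, Parra, Saor\'\i n and Virili and was posed again by Kanda. The proof applies to every locally finitely generated Grothendieck category whose finitely generated objects have Krull dimension. It also shows that each idempotent ideal of a ring with right Krull dimension is the trace of a projective module on both sides, which answers a question of \'Alvarez, Herbera and P\v r\'\i hoda on right noetherian rings. Finally, we show that the Cuadra--Simson Problem has an affirmative answer in Gabriel dimension one and a negative answer in Gabriel dimension two.
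\end{abstract}

\maketitle

\section*{Introduction}

Products are exact in any Grothendieck category with a projective generator. This paper is about the finiteness conditions under which the converse holds. The question is tied to a problem of Cuadra and Simson \cite[Open Problems~2.9]{CS}, who asked whether enough flat objects force enough projectives in a locally finitely presented Grothendieck category. Indeed, Martini, Parra, Saor\'\i n and Virili proved that, for these categories, the existence of enough flats is equivalent to the exactness of products, that is, to the axiom $\ABs$ \cite[Corollary~5.9]{MPSV}. They gave a locally coherent counterexample to the Cuadra--Simson Problem. They also gave affirmative answers for the categories attached to idempotent ideals of commutative rings, and for categories whose finitely presented objects have semiregular endomorphism rings, such as the locally finite ones \cite[Proposition~5.15, Theorems~6.1 and~6.7]{MPSV}.

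The locally noetherian case, which goes back to a question of Djament (see \cite[Problem~5.13]{MPSV}), was left open there. Kanda \cite{K} then constructed an $\ABs$ category with a noetherian generator that is not generated by \emph{finitely generated} projectives. His category does have a projective generator, and he singled out the remaining question as \cite[Problem~1.3]{K}. We phrase it as follows.

\begin{Nprobl}
Must a locally noetherian $\ABs$ Grothendieck category have a projective generator?
\end{Nprobl}

We show that it must. The proof needs only Krull dimension, which all noetherian and all artinian objects have (Theorem~\ref{t:main}).

\begin{thmA}
Let $\G$ be a locally finitely generated Grothendieck category whose finitely generated objects have Krull dimension, for instance a locally noetherian one. Then $\G$ is $\ABs$ if, and only if, it is generated by countably generated projective objects.
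\end{thmA}

By Kanda's example, ``countably'' cannot be replaced by ``finitely''.

The problem has a counterpart for rings. Whitehead \cite{W} proved that an idempotent ideal which is finitely generated as a left ideal is the trace of a projective right module. Over a right noetherian ring, every idempotent ideal is therefore the trace of a projective \emph{left} module. \'Alvarez, Herbera and P\v r\'\i hoda \cite{AHP} asked whether it can fail to be the trace of a projective \emph{right} module, and they excluded this for rings with a polynomial identity. Our second result excludes it in general (Theorem~\ref{t:rings}).

\begin{thmB}
Over a ring with right Krull dimension, for instance a right noetherian ring, every idempotent ideal is the trace of a projective right module and the trace of a projective left module.
\end{thmB}

A category as in Theorem~A has Gabriel dimension, so one may ask whether this weaker condition is enough. We determine where it stops being enough (Theorems~\ref{t:semiartinian} and~\ref{t:example}).

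\begin{thmC}
Every locally finitely generated $\ABs$ Grothendieck category of Gabriel dimension one has enough projectives. There is a locally finitely presented $\ABs$ Grothendieck category of Gabriel dimension two without nonzero projective objects.
\end{thmC}

The method is to compare two kinds of equations. Exact products provide many equations $a=ad$ in which $d$ is a projective morphism. Projective objects, on the other hand, are built from equations $b=db$; for rings this is the content of the criteria of Whitehead \cite{W} and of Herbera and P\v r\'\i hoda \cite[Proposition~2.6]{HP}. We factor out the solutions of the equations of the second kind. This turns every $1-d$ into a monomorphism, and Krull dimension then shows that the equations of the first kind have no nonzero solutions left. The last step is modelled on two classical facts: an endomorphism of a noetherian module with essential kernel is nilpotent, and a right regular element of a right noetherian ring is regular modulo the prime radical (see \cite[Chapter~4]{MR} for the latter).

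Section~1 collects the facts we need on projective morphisms and dimensions. In Section~2 we study the two kinds of equations and construct the quotient just mentioned, with no chain conditions. Theorem~A is proved in Section~3. In Section~4 we deduce Theorem~B, and we extend the commutative case of \cite{MPSV} to all directed unions of right noetherian rings. Theorem~C occupies Section~5.

\section{Preliminaries}

Throughout, $\G$ is a locally finitely generated Grothendieck category and $\fg(\G)$ is its subcategory of finitely generated objects. We fix a full subcategory $\A\subseteq\fg(\G)$ that generates $\G$ and is closed under finite coproducts. The two cases of interest are $\A=\fg(\G)$ and the finitely generated free modules in $\G=\rMod R$. Since every object of $\G$ is a directed union of images of objects of $\A$, we have:
\begin{equation}\label{e:cover}
\parbox{0.85\textwidth}{if $E\to Y$ is an epimorphism and $Y\in\fg(\G)$, then there is a morphism $Y'\to E$, with $Y'\in\A$, such that $Y'\to E\to Y$ is an epimorphism.}
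\end{equation}
We write $gf$ for $g\circ f$. An ideal $J$ of $\A$ is \emph{idempotent} if $J=J^2$. As $\A$ has finite coproducts, this means that each morphism in $J$ is a composition of two morphisms in $J$. A direct limit of a sequence of finitely generated objects is called \emph{countably generated}. An object $F$ is \emph{flat} if each epimorphism onto $F$ is pure (see \cite[Section~3]{MPSV}); projective objects are flat.

\subsection{Projective morphisms}

A morphism $f\colon Y\to X$ of $\G$ is \emph{projective} if $uf$ factors through $\pi$ for every $u\colon X\to N$ and every epimorphism $\pi\colon M\to N$. Taking pullbacks, one sees that it is enough for $f$ to factor through all epimorphisms onto $X$. Projective morphisms form an ideal of $\G$. Applying the definition to $M\to\im v$ gives:
\begin{equation}\label{e:lift}
\parbox{0.85\textwidth}{if $f\colon Y\to X$ is projective, and $u\colon X\to N$ and $v\colon M\to N$ satisfy $\im u\subseteq\im v$, then $uf$ factors through $v$.}
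\end{equation}
We denote by $\PP$ the ideal of projective morphisms in $\fg(\G)$. The next lemma is a finitely generated form of the existence of projective effacements \cite[Corollary~1.4]{R}.

\begin{lem}\label{l:effacement}
If $\G$ is $\ABs$, then each $X\in\fg(\G)$ is the target of an epimorphism that belongs to $\PP$.
\end{lem}
\begin{proof}
Let $(e_\lambda\colon E_\lambda\to X)_{\lambda\in\Lambda}$ be a set of representatives of the epimorphisms from finitely generated objects onto $X$. Their product is an epimorphism onto $X^\Lambda$. Its pullback along the diagonal is an epimorphism $E\to X$ that factors through each $e_\lambda$. By \eqref{e:cover}, $E\to X$ factors through every epimorphism onto $X$, so it is projective. Now apply \eqref{e:cover} to $E\to X$.
\end{proof}

\subsection{Krull dimension}

Put $\Kdim0=-1$. Recursively, for an ordinal $\alpha$, one writes $\Kdim M\le\alpha$ if, in every descending chain $M_0\supseteq M_1\supseteq\cdots$ of subobjects of $M$, all but finitely many factors have Krull dimension less than $\alpha$. The object $M$ \emph{has Krull dimension} if this holds for some $\alpha$, and $\Kdim M$ is then the least such $\alpha$. The objects with Krull dimension form a Serre subcategory that contains the noetherian and the artinian objects (see \cite[Chapter~6]{MR} and \cite{NV}).

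Let $\D$ be the ordered set of dyadic rationals in $[0,1]$. The following facts are standard for modules \cite{GR,MR}; we recall the arguments.

\begin{lem}\label{l:Krull}
Let $M$ be an object with Krull dimension $\alpha$.
\begin{enumerate}[(i)]
\item $M$ has no strictly increasing family $(U_q)_{q\in\D}$ of subobjects.
\item Every monomorphism $\varphi\colon M\to M$ has essential image.
\item If $M\ne0$, there is a nonzero subobject $C\subseteq M$ such that $\Kdim(C/C')<\alpha$ for all nonzero $C'\subseteq C$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take a counterexample with $\alpha$ minimal. Some factor of the chain $U_1\supset U_{1/2}\supset U_{1/4}\supset\cdots$ has Krull dimension less than $\alpha$, and this factor is again a counterexample.

(ii) If $0\ne U\subseteq M$ and $U\cap\im\varphi=0$, then $\sum_{n\ge0}\varphi^n(U)$ is a direct sum of nonzero subobjects. Index the summands by $\D$, and let $U_q$ be the sum of those with index at most $q$. This contradicts (i).

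(iii) Otherwise one constructs an infinite descending chain of nonzero subobjects in which no factor has Krull dimension less than $\alpha$.
\end{proof}

\subsection{Semiartinian objects and Gabriel dimension}

Let $(\soc_\alpha M)_\alpha$ be the transfinite socle series of $M$. The object $M$ is \emph{semiartinian} if $M=\soc_\alpha M$ for some $\alpha$, and the least such $\alpha$ is its \emph{Loewy length}. This length does not increase when passing to subobjects or quotients. If $M\neq0$ is semiartinian and finitely generated, its Loewy length is a successor $\alpha+1$, and $M/\soc_\alpha M$ is semisimple of finite length.

A Grothendieck category has \emph{Gabriel dimension at most one} if all its objects are semiartinian. It has \emph{Gabriel dimension at most two} if its quotient by the localizing subcategory of semiartinian objects has Gabriel dimension at most one.

\section{Fixed morphisms and projective objects}

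In this section $J$ is an ideal of $\A$.

\begin{defn}
We define two classes of morphisms of $\A$.
\begin{itemize}
\item $J_\ell$ consists of the compositions $Y\xrightarrow{b}Z\xrightarrow{g}X$ in $\A$ such that $db=b$ for some $d\in J(Z,Z)$.
\item $J_r$ consists of the compositions $Y\xrightarrow{g}Z\xrightarrow{a}X$ in $\A$ such that $ad=a$ for some $d\in J(Z,Z)$.
\end{itemize}
\end{defn}

Both classes are ideals of $\A$: to add two members, take the coproduct of the middle objects. Both are contained in $J^2$. In particular, $J$ is idempotent if $J=J_r$. For the ideal of matrices over an idempotent ideal of a ring, the condition $J=J_r$ is the criterion for local finite presentability found in \cite[Proposition~7.14]{MPSV}.

\begin{lem}\label{l:Pr}
If $\G$ is $\ABs$ and $\A=\fg(\G)$, then $\PP=\PP_r$.
\end{lem}
\begin{proof}
Given $X\in\fg(\G)$, use Lemma~\ref{l:effacement} to choose epimorphisms $p\colon X'\to X$ and $p'\colon X''\to X'$ in $\PP$. As $p$ is projective, $p=pp's$ for some $s\colon X'\to X''$. Since $p's\in\PP$, we get $p\in\PP_r$. Every morphism of $\PP$ ending at $X$ factors through $p$.
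\end{proof}

\subsection{Construction of projective objects}

The following is Whitehead's construction (\cite[Theorem~1.9]{W}, see also \cite[Proposition~1.4]{HP}), with projective morphisms in place of morphisms between free modules.

\begin{prop}\label{p:Whitehead}
Suppose that $J$ consists of projective morphisms and that $J=J_\ell$. Then each $f\in J$ factors through a projective object of $\G$ which is the direct limit of a sequence of morphisms in $J$.
\end{prop}
\begin{proof}
Write $f\colon Z_0\to X$ as $f=g_0b_0$, where $b_0\colon Z_0\to Z_1$ satisfies $d_1b_0=b_0$ for some $d_1\in J(Z_1,Z_1)$. Recursively, write $d_n=g_nb_n$, where $b_n\colon Z_n\to Z_{n+1}$ satisfies $d_{n+1}b_n=b_n$ for some $d_{n+1}\in J(Z_{n+1},Z_{n+1})$. All the $b_n$ lie in $J$, and
\begin{equation}\label{e:ML}
g_nb_nb_{n-1}=b_{n-1}\qquad(n\ge1).
\end{equation}
Let $P$ be the direct limit of the sequence $(b_n)_{n\geq0}$. By \eqref{e:ML}, the morphisms $h_n=g_0g_1\cdots g_nb_n\colon Z_n\to X$ satisfy $h_{n+1}b_n=h_n$. They define a morphism $P\to X$, through which $f=h_0$ factors.

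It remains to see that $P$ is projective. Let $\pi\colon M\to N$ be an epimorphism, and let $u\colon P\to N$ have components $u_n\colon Z_n\to N$. Since $u_n=u_{n+1}b_n$ and $b_n$ is projective, there is $v_n\colon Z_n\to M$ with $\pi v_n=u_n$. Define
\[
v'_1=v_1,\qquad v'_{n+1}=v_{n+1}+(v'_n-v_{n+1}b_n)g_n\quad(n\ge1).
\]
By induction, $\pi v'_n=u_n$. By \eqref{e:ML}, $v'_{n+1}b_nb_{n-1}=v'_nb_{n-1}$. Hence the morphisms $w_n=v'_{n+1}b_n$ satisfy $w_nb_{n-1}=w_{n-1}$ and $\pi w_n=u_n$. They define a lifting $P\to M$ of $u$.
\end{proof}

\subsection{Factoring out the fixed morphisms}

Our task is thus to pass from $J=J_r$ to $J=J_\ell$. It rests on the following closure property.

\begin{lem}\label{l:saturation}
Let $b\colon Y\to Z$ be a morphism in $\A$ and let $d\in J(Z,Z)$. If $(1-d)b\in J_\ell$, then $b\in J_\ell$.
\end{lem}
\begin{proof}
Write $(1-d)b=gb'$, where $b'\colon Y\to Z'$ satisfies $d'b'=b'$ for some $d'\in J(Z',Z')$. Then
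\[
\begin{pmatrix}d&gd'\\0&d'\end{pmatrix}\begin{pmatrix}b\\b'\end{pmatrix}=\begin{pmatrix}b\\b'\end{pmatrix}.
\]
The square matrix is an endomorphism of $Z\oplus Z'$ that lies in $J$, and $b$ is the composition of the column with the projection onto $Z$.
\end{proof}

For $Z\in\A$, let $L(Z)\subseteq Z$ be the sum of the images of the morphisms of $J_\ell$ ending at $Z$. This sum is directed, so a finitely generated subobject of $L(Z)$ lies in the image of a single such morphism. Since $J_\ell$ is an ideal, we get an additive functor
\[
\Phi_J\colon\A\longrightarrow\G,\qquad \Phi_J(Z)=Z/L(Z).
\]

\begin{prop}\label{p:Phi}
The functor $\Phi_J$ has the following properties.
\begin{enumerate}[(i)]
\item $\Phi_J(1-d)$ is a monomorphism for every endomorphism $d\in J$.
\item If $J$ is idempotent, consists of projective morphisms, and $\Phi_J$ vanishes on $J$, then $J=J_\ell$.
\end{enumerate}
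\end{prop}
\begin{proof}
(i) Let $d\in J(Z,Z)$, and let $U\subseteq Z$ be the preimage of $L(Z)$ under $1-d$. We must show that $U\subseteq L(Z)$. As $\A$ generates $\G$, it suffices to prove that $\im b\subseteq L(Z)$ for each $b\colon Y\to Z$ in $\A$ with $\im b\subseteq U$.

The image of $(1-d)b$ is contained in the image of some $l\colon W\to Z$ in $J_\ell$. Pull back the epimorphism $W\to\im l$ along $Y\to\im l$ and apply \eqref{e:cover}. This gives an epimorphism $e\colon Y'\to Y$ in $\A$ such that $(1-d)be$ factors through $l$. By Lemma~\ref{l:saturation}, $be\in J_\ell$. Hence $\im b=\im(be)\subseteq L(Z)$.

(ii) Write $f\in J(Y,X)$ as $f=jj'$ with $j,j'\in J$. Since $\Phi_J(j)=0$, we have $\im j\subseteq L(X)$, and so $\im j\subseteq\im l$ for some $l\in J_\ell$. As $j'$ is projective, \eqref{e:lift} shows that $f$ factors through $l$.
\end{proof}

\begin{cor}\label{c:nil}
Suppose that $J=J_r$ consists of projective morphisms and that $\Phi_J(d)$ is nilpotent for each endomorphism $d\in J$. Then $J=J_\ell$.
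\end{cor}
\begin{proof}
If $a=ad$ with $d\in J$, then $a=ad^n$ for all $n$, and so $\Phi_J(a)=0$. Thus $\Phi_J$ vanishes on $J_r=J$, and Proposition~\ref{p:Phi}\,(ii) applies.
\end{proof}

\section{The Cuadra--Simson Problem for categories with Krull dimension}

\subsection{Idempotent ideals of projective morphisms}

The first step adapts the interpolation argument familiar from continuous lattices \cite{G+}.

\begin{lem}\label{l:interpolation}
Suppose that the objects of $\A$ have Krull dimension. If $J$ is an idempotent ideal of $\A$ consisting of projective morphisms, then $J=J_r$.
\end{lem}
\begin{proof}
Let $f\in J(Y,X)$. Factor $f$ into two morphisms of $J$, then do the same with each factor, and so on. This produces objects $Y_q\in\A$ for $q\in\D$, with $Y_0=Y$ and $Y_1=X$, and morphisms $f_{t,q}\colon Y_q\to Y_t$ in $J$ for $q<t$, such that $f_{1,0}=f$ and $f_{t,s}f_{s,q}=f_{t,q}$.

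The subobjects $\im f_{1,q}$ of $X$, for $q\le1/2$, form an increasing family. By Lemma~\ref{l:Krull}\,(i), there are $q<t\le1/2$ with $\im f_{1,q}=\im f_{1,t}$. Choose $s\in\D$ with $q<s<t$. Since $f_{t,s}$ is projective, \eqref{e:lift} gives $h\colon Y_s\to Y_q$ such that
\[
f_{1,s}=f_{1,t}f_{t,s}=f_{1,q}h=f_{1,s}(f_{s,q}h).
\]
As $f_{s,q}h\in J$, it follows that $f=f_{1,s}f_{s,0}\in J_r$.
\end{proof}

The second step is the core of the argument. No bound on the Krull dimensions involved is assumed.

\begin{prop}\label{p:vanishing}
Let $J=J_r$ be an ideal of $\A$, and let $\Phi\colon\A\to\G$ be an additive functor such that:
\begin{enumerate}[(1)]
\item $\Phi(Z)$ has Krull dimension for every $Z\in\A$;
\item $\Phi(1-d)$ is a monomorphism for every endomorphism $d\in J$.
\end{enumerate}
Then $\Phi$ vanishes on $J$.
\end{prop}
\begin{proof}
For $Z\in\A$, let $T(Z)\subseteq\Phi(Z)$ be the intersection of the kernels of the $\Phi(j)$, where $j$ runs over the morphisms of $J$ starting at $Z$. Then $T$ is a subfunctor of $\Phi$, and we have to prove that $\Psi=\Phi/T$ is zero. We first establish two properties of $\Psi$.

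\smallskip\noindent
\emph{(a) If $C\subseteq\Psi(Z)$ is killed by $\Psi(j)$ for all $j\in J$ starting at $Z$, then $C=0$.}
Let $\widetilde C\subseteq\Phi(Z)$ be the preimage of $C$. For each $j\in J(Z,X)$, the morphism $\Phi(j)$ sends $\widetilde C$ into $T(X)$. So $\widetilde C$ is killed by $\Phi(j'j)$ for all $j'\in J$ starting at $X$. As $J$ is idempotent, $\widetilde C\subseteq T(Z)$.

\smallskip\noindent
\emph{(b) For each $j\in J(Y,X)$, the kernel of $\Psi(j)$ is essential in $\Psi(Y)$.}
Write $j=ag$, where $a\colon Z\to X$ satisfies $a(1-d)=0$ for some $d\in J(Z,Z)$. The monomorphism $\Phi(1-d)$ restricts to the identity of $T(Z)$. By the Snake Lemma, $\Psi(1-d)$ is a monomorphism too. Its image is essential in $\Psi(Z)$ by Lemma~\ref{l:Krull}\,(ii), and it is contained in $\ker\Psi(a)$. Thus $\ker\Psi(a)$ is essential, and so is its preimage $\ker\Psi(j)$ under $\Psi(g)$.

\smallskip
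Now suppose that $\Psi\ne0$. Let $\alpha$ be the least Krull dimension of a nonzero subobject of $\Psi(Z)$, as $Z$ ranges over all of $\A$. By Lemma~\ref{l:Krull}\,(iii), there are $Z\in\A$ and $0\ne C\subseteq\Psi(Z)$ such that $\Kdim(C/C')<\alpha$ whenever $0\neq C'\subseteq C$. For any $j\in J(Z,X)$, the subobject $C'=C\cap\ker\Psi(j)$ is nonzero by (b). Hence $\Psi(j)(C)\cong C/C'$ is a subobject of $\Psi(X)$ of Krull dimension less than $\alpha$, so it is zero. Then $C=0$ by (a), a contradiction.
\end{proof}

\begin{thm}\label{t:ideal}
Suppose that the objects of $\A$ have Krull dimension, and let $J$ be an idempotent ideal of $\A$ consisting of projective morphisms. Then $J=J_r=J_\ell$, and each morphism of $J$ factors through a projective object which is the direct limit of a sequence of morphisms in $J$.
\end{thm}
\begin{proof}
By Lemma~\ref{l:interpolation}, $J=J_r$. The values of $\Phi_J$ are quotients of objects of $\A$, so they have Krull dimension. By Propositions~\ref{p:Phi}\,(i) and~\ref{p:vanishing}, $\Phi_J$ vanishes on $J$. Proposition~\ref{p:Phi}\,(ii) then gives $J=J_\ell$, and Proposition~\ref{p:Whitehead} gives the last assertion.
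\end{proof}

\subsection{The main theorem}

\begin{thm}\label{t:main}
Let $\G$ be a locally finitely generated Grothendieck category whose finitely generated objects have Krull dimension. The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $\G$ is $\ABs$;
\item each finitely generated object is a quotient of a countably generated projective object;
\item $\G$ has a projective generator.
\end{enumerate}
If $\G$ is locally finitely presented, they are also equivalent to:
\begin{enumerate}[(a),start=4]
\item $\G$ has enough flat objects.
\end{enumerate}
\end{thm}
\begin{proof}
``(a)$\Rightarrow$(b)'' Take $\A=\fg(\G)$. The ideal $\PP$ is idempotent by Lemma~\ref{l:Pr}. Given $X\in\fg(\G)$, Lemma~\ref{l:effacement} provides an epimorphism $p\in\PP$ onto $X$. By Theorem~\ref{t:ideal}, $p$ factors through a countably generated projective object $P$, and $P\to X$ is an epimorphism.

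\smallskip\noindent
``(b)$\Rightarrow$(c)'' Choose one such projective for each isomorphism class in $\fg(\G)$ and take their coproduct.

\smallskip\noindent
``(c)$\Rightarrow$(a)'' If $P$ is a projective generator, then $\G(P,-)$ preserves products, and it preserves and reflects epimorphisms.

\smallskip\noindent
``(a)$\Leftrightarrow$(d)'' This holds in every locally finitely presented Grothendieck category, by \cite[Corollary~5.9]{MPSV}.
\end{proof}

A locally noetherian Grothendieck category is locally finitely presented, and its finitely generated objects are noetherian. We have therefore solved the problem stated in the Introduction.

\begin{cor}\label{c:noetherian}
A locally noetherian Grothendieck category with exact products, or with enough flat objects, has a projective generator. If it has a noetherian generator, the projective generator can be chosen countably generated.
\end{cor}

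\section{Idempotent ideals as traces of projective modules}

Let $I$ be an idempotent ideal of a ring $R$. In this section $\G=\rMod R$, the category $\A$ consists of the modules $R^n$, and morphisms are matrices acting on columns. We let $J$ be the ideal of matrices with entries in $I$. It is idempotent and consists of projective morphisms. The \emph{trace} of a module $P$ is the sum of the images of all homomorphisms $P\to R$.

\begin{lem}\label{l:trace}
If $J=J_\ell$ (resp., $J=J_r$), then $I$ is the trace of a projective right (resp., left) $R$-module. This module can be chosen countably generated when $I$ is finitely generated as a two-sided ideal.
\end{lem}
\begin{proof}
Suppose that $J=J_\ell$ and let $x\in I$. By Proposition~\ref{p:Whitehead}, $x\colon R\to R$ factors through a countably generated projective module $P_x$ that is the direct limit of a sequence of matrices over $I$. Thus $x$ lies in the trace of $P_x$, and this trace is contained in $I$ because $P_x=P_xI$. Traces are two-sided ideals, so $I$ is the trace of $\bigoplus_xP_x$, where $x$ runs over any set of generators of the ideal $I$.

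Transposition of matrices interchanges the conditions $J=J_r$ and $J=J_\ell$ while replacing $R$ by $R^{\mathrm{op}}$. This gives the statement for left modules.
\end{proof}

\subsection{Rings with Krull dimension}

\begin{thm}\label{t:rings}
Let $R$ be a ring such that $R_R$ has Krull dimension. Each idempotent ideal of $R$ is the trace of a projective right $R$-module and of a projective left $R$-module. If $R$ is right noetherian, both modules can be chosen countably generated.
\end{thm}
\begin{proof}
Theorem~\ref{t:ideal} gives $J=J_r=J_\ell$. Apply Lemma~\ref{l:trace}.
\end{proof}

\subsection{Directed unions of right noetherian rings}

Let $\G_I$ be the Gabriel quotient of $\rMod R$ by the modules annihilated by $I$. We use two results of \cite{MPSV}. First, $\G_I$ has enough projectives exactly when $I$ is the trace of a projective right module \cite[Theorem~5.7]{MPSV}. Secondly, $\G_I$ is locally finitely presented exactly when each element of $I$ is a sum of products $ag$, where $g$ is a column and $a$ is a row with $a=ad$ for some square matrix $d$ over $I$ \cite[Proposition~7.14]{MPSV}. The latter condition says that $J=J_r$.

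The next theorem applies to all algebras that are module-finite over a commutative ring. For commutative $R$, it was proved by localization in \cite[Theorem~6.1]{MPSV}.

\begin{thm}\label{t:unions}
Let $R$ be a directed union of right noetherian subrings, and let $I$ be an idempotent ideal such that $\G_I$ is locally finitely presented. Then $I$ is the trace of a projective right $R$-module, and so $\G_I$ has enough projectives.
\end{thm}
\begin{proof}
We have $J=J_r$. The submodule $L(R)$ is a two-sided ideal, and $\Phi_J$ is reduction modulo $L(R)$, which we denote by a bar. The ring $\bar R$ is again a directed union of right noetherian subrings. By Corollary~\ref{c:nil} and Lemma~\ref{l:trace}, it suffices to show that $\bar u$ is nilpotent for each square matrix $u$ over $I$.

Write $u=ag$, where $a=ad$ for an $m\times m$ matrix $d$ over $I$. Then $w=ga$ satisfies $w(1-d)=0$. Let $S$ be a right noetherian subring of $\bar R$ containing the entries of $\bar w$ and $\bar d$, and let these matrices act on $S^m$. By Proposition~\ref{p:Phi}\,(i), $1-\bar d$ is injective. So $\ker\bar w$ is essential in $S^m$, by Lemma~\ref{l:Krull}\,(ii). Since $S^m$ is noetherian, Fitting's Lemma gives $\ker\bar w^n\cap\im\bar w^n=0$ for large $n$. Hence $\bar w^n=0$, and $\bar u^{n+1}=\bar a\bar w^n\bar g=0$.
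\end{proof}

\section{Krull dimension versus Gabriel dimension}

\subsection{An affirmative answer in Gabriel dimension one}

A finitely generated semiartinian object may have a socle of infinite length, so the following result is not covered by Theorem~\ref{t:main}.

\begin{thm}\label{t:semiartinian}
Let $\G$ be a locally finitely generated $\ABs$ Grothendieck category all of whose objects are semiartinian. Then $\G$ is generated by countably generated projective objects.
\end{thm}
\begin{proof}
Take $\A=\fg(\G)$ and $J=\PP$, and denote $\Phi_J$ by a bar. We claim that $\bar d$ is nilpotent for each $Z\in\A$ and each $d\in J(Z,Z)$. Granting this, Lemma~\ref{l:Pr} and Corollary~\ref{c:nil} give $J=J_\ell$. The theorem then follows from Lemma~\ref{l:effacement} and Proposition~\ref{p:Whitehead}.

Suppose that the claim fails for $Z$. Among the $d\in J(Z,Z)$ for which $\bar d$ is not nilpotent, choose one such that $V=\im\bar d$ has minimal Loewy length. As $V$ is nonzero and finitely generated, this length is a successor $\alpha+1$, and $W=V/\soc_\alpha V$ is semisimple of finite length. Let $\rho\colon\bar Z\to V\to W$ be the epimorphism induced by $\bar d$. The restriction of $\bar d$ to $V$ induces $\delta\in\End(W)$, and $\rho\bar d=\delta\rho$.

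If $\delta^2=0$, then $\rho\bar d^2=0$, that is, $\im\bar d^3\subseteq\soc_\alpha V$. By minimality $\bar d^3$ would be nilpotent, which is false. So $\delta^2\ne0$. Since the ring $\End(W)$ is semisimple, there is $\theta\in\End(W)$ such that $\varepsilon=\theta\delta^2$ is a nonzero idempotent.

Let $q\colon Z\to\bar Z$ be the projection. Since $d$ is projective, $\theta\rho qd$ factors through the epimorphism $\rho q$, say $\rho qg=\theta\rho qd$ with $g\in\End(Z)$. Then $\rho\bar g=\theta\delta\rho$, so $c=gd\in J$ satisfies
\[
\rho\bar c=\theta\delta\rho\bar d=\varepsilon\rho .
\]
It follows that $\rho(\bar c-\bar c^2)=0$, which means that $\bar d(\bar c-\bar c^2)$ has image in $\soc_\alpha V$. Composing with $\bar g$, we see that the image of $\bar c^2(1-\bar c)$ has Loewy length at most $\alpha$. By minimality, $(1-\bar c)^n\bar c^{2n}=0$ for some $n\geq1$. But $1-\bar c$ is a monomorphism by Proposition~\ref{p:Phi}\,(i), so $\bar c^{2n}=0$. This contradicts $\rho\bar c^{2n}=\varepsilon\rho\ne0$.
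\end{proof}

\subsection{A counterexample in Gabriel dimension two}

The example follows the recipe of \cite[Theorem~5.14\,(ii)]{MPSV}, which calls for an ideal that is pure on one side. Sequences with $x_nx_{n+1}=x_n$ are classical in the study of such ideals (see \cite{JT} and \cite[Remark~2.10]{HP}). We use the universal algebra containing such a sequence, and claim no novelty for the algebra itself.

Let $k$ be a field and put
\[
R=k\langle x_0,x_1,x_2,\dots\rangle/(x_ix_j-x_i\mid i<j).
\]
For $i<j<l$, both ways of reducing $x_ix_jx_l$ lead to $x_i$. By the Diamond Lemma \cite{B}, the words $x_{i_1}\cdots x_{i_m}$ with $m\geq0$ and $i_1\ge\dots\ge i_m$ form a basis of $R$. Let $I$ be the ideal spanned by the nonempty words. Each $y\in I$ satisfies $yx_n=y$ for all large $n$; in particular, $I=I^2$.

\begin{lem}\label{l:nofixed}
If $d$ is an $m\times m$ matrix over $I$ and $b\in R^m$ satisfies $db=b$, then $b=0$.
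\end{lem}
\begin{proof}
Choose $n$ such that $d$ and $b$ involve only $x_0,\dots,x_n$. Let $R_s$ be the subalgebra generated by $x_s,\dots,x_n$, with $R_{n+1}=k$. We prove the statement for matrices and columns over $R_s$ by descending induction on $s$. For $s=n+1$ it is clear, since $I\cap k=0$.

For $s\le n$, the decomposition $R_s=\bigoplus_{t\ge0}R_{s+1}x_s^t$ is a grading, and right multiplication by $x_s^t$ is injective on $R_{s+1}$. The component $d_0$ of $d$ of degree zero has entries in $I\cap R_{s+1}$. Suppose that $b\ne0$, and let $b_tx_s^t$ be its nonzero component of lowest degree. Comparing components of degree $t$ in $db=b$ gives $d_0b_t=b_t$. By induction $b_t=0$, a contradiction.
\end{proof}

\begin{thm}\label{t:example}
Let $\G$ be the full subcategory of $\rMod R$ of the modules $M$ with $MI=M$. Then:
\begin{enumerate}[(i)]
\item $\G$ is a nonzero locally finitely presented Grothendieck category with exact products and enough flat objects;
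\item $\G$ has no nonzero projective objects;
\item each nonzero object of $\G$ has a nonzero noetherian subobject of Krull dimension at most one, and $\G$ has Gabriel dimension two.
\end{enumerate}
\end{thm}
\begin{proof}
(i) A module lies in $\G$ exactly when each of its elements is fixed by some $x_n$. So $\G$ is closed under submodules, quotients and coproducts, and it contains $I\ne0$. It is generated by the finitely presented modules $R/(1-x_n)R$, which belong to $\G$ because their canonical generators are fixed by $x_n$. Hence $\G$ is a locally finitely presented Grothendieck category.

The inclusion $\G\to\rMod R$ has the right adjoint $M\mapsto MI$, which preserves epimorphisms. Products in $\G$ are given by $(\prod_\lambda M_\lambda)I$, and so they are exact. There are enough flat objects by \cite[Corollary~5.9]{MPSV}.

\smallskip\noindent
(ii) Let $P$ be projective in $\G$. Since the right adjoint of the inclusion preserves epimorphisms, $P$ is a projective $R$-module. So $P$ is the image of an idempotent endomorphism $e$ of a free module $R^{(\Lambda)}$. As $P=PI$, the matrix of $e$ has entries in $I$. Let $b\in P$, and let $\Lambda_0\subseteq\Lambda$ be its finite support. From $eb=b$ we see that the $\Lambda_0\times\Lambda_0$ block of $e$ fixes $b$. Then $b=0$ by Lemma~\ref{l:nofixed}.

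\smallskip\noindent
(iii) Let $0\ne M\in\G$, and let $i$ be the least index with $Mx_i\ne0$. Choose $y\in M$ with $yx_i\ne0$, and let $N$ be the $k$-span of the elements $yx_i^t$ for $t\ge1$. On $N$, the element $x_j$ acts as zero for $j<i$ and as the identity for $j>i$. So $N$ is an $R$-submodule, and its $R$-submodules are its $k[x_i]$-submodules. Being cyclic over $k[x_i]$, it is noetherian and all its quotients by nonzero submodules have finite length.

If $M$ has zero socle, then $N$ becomes simple modulo the semiartinian objects. Every object of that quotient category is the image of a module with zero socle. Thus each of its nonzero objects has a simple subobject, and $\G$ has Gabriel dimension at most two. By (i), (ii) and Theorem~\ref{t:semiartinian}, it does not have Gabriel dimension one.
\end{proof}

\begin{rem}
By Theorem~\ref{t:example}\,(iii), the hypothesis of Corollary~\ref{c:noetherian} that noetherian objects generate cannot be weakened to the requirement that every nonzero object has a nonzero noetherian subobject. We do not know whether local finite generation can be dropped from Theorem~\ref{t:main}, assuming only that $\G$ is generated by objects with Krull dimension.
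\end{rem}

\end{document}
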